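# Logarithmic kinetic enhancement of diffusion on a slowly fluctuating square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

A test particle is considered on a square lattice whose sites are occupied with probability $f$ and redrawn at rate $\Gamma_L$. Simulations have shown that these fluctuations enhance diffusion. In this work the enhancement is determined exactly to leading order for a slow lattice, at every occupation for which the empty sites percolate. With $\mu$ the ratio of $\Gamma_L$ to the attempt rate of the particle, it is proved that the diffusion constant satisfies $D(\mu)-D(0)\sim\kappa\,\mu\ln(1/\mu)$ as $\mu\to0$. The coefficient $\kappa$ is strictly positive. It is given by a formula involving the static conductivity, the polarizability of a single site, and a functional that describes temporary trapping in finite clusters. No expansion in $f$ and no effective medium approximation is used.

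## I Introduction

Transport through a medium that rearranges while it is being crossed occurs in polymer electrolytes, microemulsions and crowded cells. The simplest model is a test particle on a lattice whose sites are blocked and unblocked at random. Dikken and Versteylen [1] simulated this model on the square lattice. They found that the diffusion constant falls towards its static value as the lattice slows down, but gave no law for the approach.

Approximate theories suggest such a law. If the whole lattice is renewed at once, the diffusion constant follows from the static frequency-dependent one by a shift of the frequency [2]. The same rule holds for independently fluctuating bonds in the effective medium approximation [3]. The static long-time tail is known from mode coupling [4] and, to first order in $f$, from scattering theory [5]. Together these point to a logarithm in two dimensions, but they do not control independent fluctuations at finite occupation.

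Rigorous work has mostly concerned fluctuating bonds, starting with Peres, Stauffer and Steif [6]. Gu et al. [7] proved that in the percolating phase the diffusion constant stays of order one as the lattice slows down. Zuo and Peres [8] proved that it is increasing and concave in the fluctuation rate and converges to the static value. They also found its order for all parameters in dimension at least eleven. No rate for the convergence in the percolating phase appears to have been proved.

The aim of this work is to find that rate, with its exact coefficient, for the site model of [1]. The starting point is a variational formula, as in [8]. The static estimates use ideas from quantitative homogenization: sensitivity to local changes [9], hole filling with a self-improving moment bound [10], and the large-scale structure of the corrector [11, 12]. For bond percolation, corrector bounds sharper than those needed here are known [13, 14]. The site versions are derived below by a planar argument. The new step is to match upper and lower bounds for the fluctuating lattice, where finite clusters enter at leading order.

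## II Problem formulation

Each site of $\mathbb Z^2$ is independently empty ($\eta_x=1$) with probability $p=1-f$ and occupied ($\eta_x=0$) otherwise. The particle starts on an empty site. At rate $\Gamma_p$ it picks one of its four neighbors, and it jumps if that site is empty.

Every site except the one holding the particle is redrawn at rate $\Gamma_L$. This exception, which [1] leaves unspecified, means that particle and obstacles never overlap. It makes the dynamics reversible and the mean transition rate exactly $\Gamma_{\rm tr}=p\Gamma_p$. Time is measured in units of $1/\Gamma_p$, and

$$\mu=\Gamma_L/\Gamma_p,\qquad D(\mu)=\lim_{t\to\infty}d(t)/t,$$

where $d(t)$ is the mean square displacement, averaged also over the lattice.

An edge is *open* if both its ends are empty, and $a(e)$ is the indicator of this event. Clusters are the components of the graph of open edges, so an occupied site is a cluster by itself. Throughout, $0<f<1-p_c$, where $p_c\approx0.593$ is the site threshold. There is then a unique infinite cluster $\mathcal C_\infty$. Put $\theta=P(0\in\mathcal C_\infty)$.

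For a function $F$ of the configuration, $F^{z+}$ and $F^{z-}$ are its values with $z$ made empty and occupied, and $\partial_zF=F^{z+}-F^{z-}$. With $(\tau_x\eta)_y=\eta_{x+y}$, put $\nabla_iF=F\circ\tau_{e_i}-F$ and $a_i=\eta_0\eta_{e_i}$. Let $F^{(n)}$ be the orthogonal projection of $F$ on the span of the products $\prod_{z\in S}(\eta_z-p)$ with $|S|=n$. Define

$$\mathcal N(F)=pf\sum_zE(\partial_zF)^2=\sum_n n\|F^{(n)}\|_2^2,\qquad \mathcal N_0(F)=pf\sum_{z\ne0}E[\eta_0(\partial_zF)^2].$$

The lattice seen from the particle is reversible under $P(\cdot\mid\eta_0=1)$. Its generator $\mathcal L$ has Dirichlet form $p^{-1}[\frac14\sum_iE\,a_i(\nabla_i\varphi)^2+\mu\mathcal N_0(\varphi)]$, and the horizontal drift is $b=(\eta_{e_1}-\eta_{-e_1})/4$. The Green–Kubo formula for reversible processes [15] gives $D=p-4\langle b,(-\mathcal L)^{-1}b\rangle$. Writing the last term as a supremum and using $\langle b,\varphi\rangle=-E[a_1\nabla_1\varphi]/4p$ yields

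$$pD(\mu)=\inf_{\varphi\in L^2}\Big\{\sum_{i=1}^2E\big[a_i(\delta_{i1}+\nabla_i\varphi)^2\big]+4\mu\,\mathcal N_0(\varphi)\Big\}.\tag{1}$$

The static conductivity is $\sigma=pD(0)$.

The static problem is solved by the harmonic coordinates $h_1,h_2$, which are constructed in Section III.B. The gradient $\nabla h_i$ is stationary with mean $e_i$, and the current $j_i=a\nabla h_i$ is divergence-free. The *polarizability* of the origin is

$$\Pi_i=\sum_{e\ni0}j_i^{0+}(e)\,\nabla h_1^{0-}(e),\qquad\text{and}\qquad b_n=\sum_{i=1}^2\big\|\Pi_i^{(n-1)}\big\|_2^2\quad(n\ge1).\tag{2}$$

Since $j_i^{0+}$ is divergence-free, $\Pi_i$ does not depend on the constant values that $h_1^{0-}$ takes on finite clusters.

Trapping is described by

$$\Psi(n)=\inf_g\mathcal T_n(g),\qquad \mathcal T_n(g)=\mathcal N_0(g)+nE[\eta_0g^2].\tag{3}$$

The infimum runs over *admissible* $g$. These equal $1$ when $0\in\mathcal C_\infty$, and are *cluster invariant*: $g(\tau_x\eta)=g(\eta)$ for every $x$ in the cluster of $0$. Clearly $\theta n\le\Psi(n)\le pn$.

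## III Results

**Theorem.** *For every $0<f<1-p_c$,*

$$\lim_{\mu\to0}\frac{D(\mu)-D(0)}{\mu\ln(1/\mu)}=\kappa:=\frac{f}{2\pi\sigma^2}\sum_{n\ge1}\frac{\Psi(n)}{n}\,b_n,\qquad \frac{2f\theta}{\pi p^2}\le\kappa<\infty .\tag{4}$$

By (1), $D$ is concave. Comparing difference quotients then shows that its one-sided derivatives are asymptotic to $\kappa\ln(1/\mu)$.

The mechanism is as follows. Flipping a site changes $h_1$ by a dipole field. The sum of these fields, out to the distance $\mu^{-1/2}$ covered during the lifetime of a site, has a variance of order $\ln(1/\mu)$. Its component of order $n$ decorrelates at rate $n\mu$. It continues to do so while the particle is trapped, and $\Psi(n)$ accounts for this.

Sections A to C give the static estimates, Section D constructs the summed dipole field, and Sections E and F prove the two bounds.

The following conventions are used. Constants $c,C$ may depend on $f$ and on exponents. Put $\langle x\rangle=1+|x|$ and $B_r=[-r,r]^2$. For fields on edges, $\langle g,g'\rangle=\sum_eg(e)g'(e)$, with norm $\|g\|$, and

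$$\|g\|_{[\beta]}^2=\sum_e\langle e\rangle^\beta g(e)^2,\qquad |g|_z^2=\sum_{e\ni z}g(e)^2 .$$

The letter $K$ denotes a random variable with all moments finite, uniformly in the scales and test fields involved. If $\|X_x\|_m\le C_{m,\varepsilon}\langle x\rangle^\varepsilon$ for all $m$ and $\varepsilon>0$, then summing high moments gives $|X_x|\le K\langle x\rangle^\varepsilon$ for every $\varepsilon>0$.

### A Circuits and energy estimates

Call $r$ *good* if $B_{3r}\setminus B_{2r}$ contains at least $c_0r$ disjoint open circuits around $B_{2r}$. For $p>p_c$ and small $c_0$, the probability that $r$ is not good, or that $B_r$ misses $\mathcal C_\infty$, is at most $Ce^{-cr}$. This follows from the standard crossing estimates [16, Chapter 11].

Let $R\ge10$ be the smallest integer such that all $r\ge R$ are good and $B_R$ meets $\mathcal C_\infty$. It has an exponential tail. For $r\ge R$, finite clusters meeting $B_{2r}$ lie in $B_{3r}$, and sites of $\mathcal C_\infty\cap B_{2r}$ are connected within $B_{3r}$.

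An auxiliary network is also used: the torus of side $N$, with $a=1$ on open edges and $a=N^{-2}$ on the others. There, only the goodness of scales $r\le N/10$ enters the definition of $R$.

On either network let $Qg=a(g-\nabla u)$, where $u$ is chosen to make this field divergence-free. The function $u$ is periodic on the torus, and has finite energy $\sum a(\nabla u)^2$ in the plane. The energy of $g-\nabla u$ is at most $\|g\|^2$.

In the plane, $Q$ is the orthogonal projection on square-summable divergence-free flows on open edges. The open graph is recurrent, so *these flows are orthogonal to the gradient of every function of finite energy* [17, Chapter 9].

**Lemma 1.** *There is $\omega\in(0,\frac12]$ with the following properties on both networks.*

*(i) If $a\nabla u$ is divergence-free and $\mathcal E(r)=\sum_{e\subset B_r}a(\nabla u)^2$, then $\mathcal E(r)\le C(r/r')^{2\omega}\mathcal E(r')$ for $R\le r\le r'$, with $r'\le N/10$ on the torus.*

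*(ii) If $0<\beta<\beta'\le\omega$, then $\|Qg\|_{[\beta]}\le CR^{\beta/2}\|g\|_{[\beta']}$.*

*Proof.* Let $r$ be good. In $B_{4r}$ write $J=a\nabla u$ as $\nabla^\perp s$, the difference of a stream function $s$ between the two faces of an edge. Take an open circuit $\gamma$ and a constant $c$. Let $S=s-c$ on the faces inside $\gamma$ and $S=0$ elsewhere. The flow $\nabla^\perp S$ is orthogonal to $\nabla u$, and $\nabla u=J$ on $\gamma$. Hence

$$\sum_{e\text{ inside }\gamma}a(\nabla u)^2\le\sum_{e\in\gamma}|J(e)|\,|s(e^{\rm in})-c|,\tag{5}$$

where $e^{\rm in}$ is the face on the inner side of $e$. Averaging over the $c_0r$ circuits gives

$$\mathcal E(r)\le Cr^{-1}\|J\|_{\ell^2(\text{annulus})}\|s-c\|_{\ell^2(\text{annulus})}.\tag{6}$$

The Poincaré inequality for $s$ on the full annulus, with $J^2\le a(\nabla u)^2$, gives $\mathcal E(r)\le C(\mathcal E(4r)-\mathcal E(r))$. Iteration proves (i).

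For (ii), first let $g$ be supported in $B_r$ with $r\ge R$. Put $J=Qg$, and define $s,S$ as above at a good scale at least $r$. The flow $J-\nabla^\perp S$ is divergence-free, vanishes inside $\gamma$, and equals $-a\nabla u$ outside. Pairing it with $\nabla u$ gives (5) with inside and outside exchanged. The same iteration gives $\sum_{e\not\subset B_{r'}}J^2\le C(r/r')^{2\omega}\|g\|^2$ for $r'\ge r$.

Thus $\|Qg\|_{[\beta]}\le C\max(r,R)^{\beta/2}\|g\|$ whenever $g$ is supported in $B_r$. Splitting a general $g$ over dyadic annuli and applying Cauchy–Schwarz proves (ii). ∎

**Lemma 2.** *For $m\ge2$ and $F\in L^m$,* $\ \|F-EF\|_m\le C\big\|\big(\sum_z\eta_z(\partial_zF)^2\big)^{1/2}\big\|_m$.

*Proof.* Reveal the sites one at a time. The martingale increment at $z$ is $p^{-1}(\eta_z-p)E[\eta_z\partial_zF\mid\text{earlier sites}]$. Burkholder's inequality bounds $\|F-EF\|_m$ by the $L^m$ norm of the square function. Stein's inequality, $\|(\sum_kE[G_k\mid\mathcal F_k]^2)^{1/2}\|_m\le C\|(\sum_kG_k^2)^{1/2}\|_m$ for any filtration [18], removes the conditional expectations. ∎

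### B The static lattice

The index $1$ is dropped from $h_1$ and $j_1$. The results for $h_2$ follow by symmetry. An *average at scale $\ell$* is a deterministic edge field $\psi$ supported in a box of side $C\ell$, with $|\psi|\le C\ell^{-2}$.

**Lemma 3.** *There is $h$ on $\mathbb Z^2$ whose gradient is stationary, has mean $e_1$ and has all moments, such that $j=a\nabla h$ is divergence-free. Moreover:*

*(i) $Ej=\sigma e_1$, $\sigma>0$, and $\|\langle\psi,j-\sigma e_1\rangle\|_m\le C\ell^{\varepsilon-1}$ for every average at scale $\ell$, every $m$ and every $\varepsilon>0$.*

*(ii) Almost surely $h^{z+}-h^{z-}$ has finite energy on the open edges, with $z$ in either state.*

*Proof.* Work first on the torus, with $h-x_1$ periodic and $j=a\nabla h$ divergence-free. The total energy is at most $N^2$. Hence $|\nabla h|\le N^2$ and $Ej(e)^2\le1$. Fix $0<\varepsilon\le\omega/8$ and $m\ge5/\varepsilon$, and put $m'=(1-\varepsilon)m$ and $M=\max_e\|\nabla h(e)\|_m$.

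*Step 1: averages of the current.* Let $F=\langle\psi,j\rangle$, with $\psi$ an average at scale $\ell$ around the origin, and write $Q\psi=a(\psi-\nabla u)$. Suppose $\eta_z=1$. Since $j-j^{z-}$ is divergence-free and $h-h^{z-}$ is periodic,

$$\partial_zF=\langle\psi-\nabla u,\,j-j^{z-}\rangle=\langle\psi-\nabla u,\,(a-a^{z-})\nabla h^{z-}\rangle .$$

Only open edges at $z$ contribute, so $|\partial_zF|\le|Q\psi|_z|\nabla h^{z-}|_z$.

Fixing one site changes moments by a bounded factor. Therefore $\sup_z\langle z\rangle^{-\varepsilon/2}|\nabla h^{z-}|_z$ has $L^m$ norm at most $CM$. By Lemma 1, $\|Q\psi\|_{[\varepsilon]}\le CR^{\varepsilon/2}\ell^{\varepsilon-1}$. Lemma 2 and Hölder's inequality give

$$\|F-EF\|_{m'}\le CM\ell^{\varepsilon-1}.\tag{7}$$

*Step 2: the energy density.* Let $X_r=\mathcal E(r)^{1/2}/r$ for $u=h$. Let $\bar s$ and $\bar j$ be the moving averages of $s$ and $j$ over boxes of side $\lceil tr\rceil$, where $t$ is small and $r$ is large. On $B_{3r+1}$, with a suitable constant $c$,

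$$\|s-\bar s\|\le Ctr\cdot rX_{4r},\qquad \|\bar s-c\|\le Cr\cdot rY_r,\qquad Y_r:=r^{-1}\|\bar j\|_{\ell^2(B_{3r+1})}.$$

For good $r$, (6) gives $X_r^2\le CX_{4r}(tX_{4r}+Y_r)$. With $t$ fixed small enough, $X_r\le\frac12X_{4r}+CY_r$.

Iterate this up to scale $N/10$, where $X\le C$, and apply (7) to $\bar j$. For large $r\le N/10$ this gives

$$X_r\le C+Y'_r\ \text{ on }\{R\le r\},\qquad \|Y_r'\|_{m'}\le CMr^{\varepsilon-1}.\tag{8}$$

*Step 3: closing the estimate.* Let $e$ be an edge at the origin, and let $\gamma$ be an open circuit at scale $R$. The maximum principle and Lemma 1(i) give, for $3R\le r\le N/10$,

$$|\nabla h(e)|\le\sum_{\gamma}|j|\le CR\,\mathcal E(3R)^{1/2}\le CR^2r^{1-\omega}X_r.\tag{9}$$

For large $\lambda\le N^2$ take $r=\lfloor\min(\lambda,N/10)\rfloor$. On $\{R\le r^{\omega/4}\}$, the event $|\nabla h(e)|>\lambda$ forces $\lambda\le N/10$ and $Y'_r\ge c\lambda^{\omega/2}$. Therefore

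$$P(|\nabla h(e)|>\lambda)\le Ce^{-c\lambda^{\omega/8}}+\big(CM\lambda^{-1-\omega/4}\big)^{m'} .$$

Since $(1+\omega/4)m'>m$, integration gives $M\le C+CM^{1/(1+\omega/4)}$. As $M$ is finite, it is bounded uniformly in $N$. This holds for all large $m$.

*Step 4: the limit.* Build the torus from the sites of a box centered at the origin. Take weak $L^2$ limits of all $\nabla h(e)$ along a subsequence $N\to\infty$. The limit is stationary and curl-free, has mean $e_1$, and has a divergence-free current. The moment bounds and (7) survive by lower semicontinuity.

A stationary curl-free field of mean zero is an $L^2$ limit of gradients $\nabla\varphi$. So $\nabla h$ realizes the infimum (1) at $\mu=0$. This determines $j$ uniquely, and reflection symmetry gives $Ej=\sigma e_1$.

The mean energy per site on the torus equals $Ej(0,e_1)$, which tends to $\sigma$. If $\sigma=0$, the first inequality in (9) would make $\nabla h(e)$ tend to zero in probability, hence in $L^1$. This contradicts $E\nabla h=e_1$.

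Finally, $w=h^{z+}-h^{z-}$ satisfies, on the torus,

$$\langle a^{z-}\nabla w,\nabla w\rangle=-\langle(a^{z+}-a^{z-})\nabla h^{z+},\nabla w\rangle.\tag{10}$$

The right side involves four edges and has bounded mean. Lower semicontinuity gives (ii). ∎

Put $\chi_i=h_i-x_i$ and $\chi=\chi_1$. Since $j$ is divergence-free, (1) becomes

$$p\big(D(\mu)-D(0)\big)=\inf_\varphi\{\mathcal A(\varphi)+4\mu\mathcal N_0(\varphi)\},\qquad \mathcal A(\varphi)=\sum_iE\big[a_i(\nabla_i\varphi-\nabla\chi(0,e_i))^2\big].\tag{11}$$

By (ii) and recurrence, (10) also holds in the plane. It shows that

$$\Pi_1=|j^{0+}|_0^2+\langle a^{0-}\nabla w,\nabla w\rangle\ge|j^{0+}|_0^2 .$$

Hence $E\Pi_1\ge2\sigma/p$ and $b_1\ge4\sigma^2/p^2$. Together with $\Psi(1)\ge\theta$, this proves the lower bound on $\kappa$ in (4). Finiteness follows from $\Pi_i\in L^2$ and $\Psi(n)\le pn$.

### C Response to a single site

Let $\nu(x)=x$ on $\mathcal C_\infty$. Otherwise let $\nu(x)$ be the site of $\mathcal C_\infty$ closest to the cluster of $x$, with ties broken lexicographically. From now on $h_i$ is replaced by $h_i\circ\nu$. Both functions are constant on finite clusters, and their difference is stationary with all moments. So Lemma 3 and (11) are unaffected.

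For an edge $e=(x,y)$, let $\wp_e$ be the unit flow along a shortest open path from $\nu(x)$ to $\nu(y)$, chosen in a translation covariant way. Put $T\psi=\sum_e\psi(e)\wp_e$, so that

$$\langle T\psi,\nabla u\rangle=\langle\psi,\nabla(u\circ\nu)\rangle .$$

By Section A, the length of $\wp_e$ and its distance from $e$ have stretched exponential tails. Both are therefore at most $K\langle e\rangle^\varepsilon$. Cauchy–Schwarz and Lemma 1(ii) give

$$\|(1-Q)T\psi\|_{[\beta]}\le K\|\psi\|_{[\beta']}\qquad(0<\beta<\beta'\le\omega).\tag{12}$$

**Lemma 4.** *Let $\psi$ be deterministic with finite support. Put $F=\langle\psi,\nabla h\rangle$ and $J=(1-Q)T\psi$, and let $q=\nabla^*\psi$, so that $F=\sum_xq(x)h(x)$. On $\{\eta_z=1\}$,*

$$\partial_zF=-\sum_{e\ni z}J(e)\nabla h^{z-}(e)+\epsilon_z,\qquad \sum_z\|\eta_z\epsilon_z\|_m^2\le C\sum_xq(x)^2 .$$

*Proof.* Let $w=h-h^{z-}$. Then $\partial_zF=\langle T\psi,\nabla w\rangle+\epsilon_z$, where

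$$\epsilon_z=\sum_xq(x)\big[h^{z-}(\nu(x))-h^{z-}(\nu^{z-}(x))\big].$$

The anchors $\nu(x)$ and $\nu^{z-}(x)$ agree if, with $z$ occupied, the radii $R$ seen from $x$ and from $z$ are both below $c|x-z|$. The bracket therefore has $L^m$ norm at most $Ce^{-c|x-z|}$. Young's inequality gives the bound on $\epsilon_z$.

Since $w$ has finite energy, $\langle T\psi,\nabla w\rangle=\langle J,\nabla w\rangle$. Write $J=a\nabla u$. The flow $j-j^{z-}=a\nabla w+(a-a^{z-})\nabla h^{z-}$ is square-summable and divergence-free, so it is orthogonal to $\nabla u$. This gives $\langle J,\nabla w\rangle=-\sum_{e\ni z}J(e)\nabla h^{z-}(e)$. ∎

Lemmas 2 and 4, with (12) and $|\nabla h^{z-}|_z\le K\langle z\rangle^\varepsilon$, show that every average at scale $\ell$ satisfies

$$\|\langle\psi,\nabla\chi_i\rangle\|_m\le C\ell^{\varepsilon-1}\qquad\text{for all }m\text{ and }\varepsilon>0.\tag{13}$$

Write $j_i-\sigma e_i=\nabla^\perp s_i$, and normalize $\chi_i$ and $s_i$ to vanish at the origin. An increment between $0$ and $x$ telescopes into $O(\ln(2+|x|))$ differences of averages over dyadic boxes. Each difference is $\ell$ times an average of the gradient at a scale $\ell\le C\langle x\rangle$. So (13) and Lemma 3(i) give

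$$\|\chi_i(x)\|_m+\|s_i(x)\|_m\le C\langle x\rangle^\varepsilon.\tag{14}$$

### D The summed dipole field

The lattice potential kernel $G$ satisfies $\nabla^*\nabla G=-\delta_0$ and $G(x)=\frac1{2\pi}\ln|x|+c_1+O(|x|^{-2})$ [19, Theorem 4.4.4]. Take a smooth cutoff $\vartheta$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set

$$v_L(x)=\sigma^{-1}\Big(\tfrac1{2\pi}\ln L+c_1-G(x)\Big)\vartheta(x/L).$$

Then $|\nabla v_L|\le C\langle x\rangle^{-1}$ and $|\nabla^2v_L|\le C\langle x\rangle^{-2}$. Also $\sigma\nabla^*\nabla v_L=\delta_0-\rho_L$, where $\rho_L$ is supported in $B_{3L}$ and $|\rho_L|\le CL^{-2}$. For $L\le L'$,

$$\sum_z\nabla_iv_L(z)\nabla_kv_{L'}(z)=\frac{\delta_{ik}}{4\pi\sigma^2}\ln L+O(1).\tag{15}$$

Define

$$\Phi_L=\sigma\langle\nabla v_L,\nabla h\rangle=\chi(0)-\sum_x\rho_L(x)\chi(x),\qquad A_n=\frac{pf\,b_n}{4\pi\sigma^2n}.$$

The variable $\Phi_L$ has mean zero, and $\kappa=\frac2p\sum_nA_n\Psi(n)$. For a finite set $\Lambda$, write $F^\Lambda=E[F\mid\eta_{\Lambda^c}]$.

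**Lemma 5.** *Fix $n$, $n_0$, $y$, $\Lambda$ and $\varepsilon>0$. Let $L\to\infty$ with $L\le L'\le L^C$. Then:*

*(i) $E[\Phi_L^{(n)}\Phi_{L'}^{(n)}]=(A_n+o(1))\ln L$, and $\mathcal N(\sum_{n>n_0}\Phi_L^{(n)})=(\sum_{n>n_0}nA_n+o(1))\ln L$.*

*(ii) $\mathcal N(\Phi_L\circ\tau_y-\Phi_L)\le C|y|^2$, and $\mathcal N(\Phi_L-\Phi_L^\Lambda)=o(\ln L)$. The same holds for each $\Phi_L^{(n)}$.*

*(iii) $\mathcal A(\Phi_L)\le CL^{\varepsilon-2}$.*

*(iv) $\Phi_L=\sum_i(U_i\circ\tau_{-e_i}-U_i)$, with $\|U_i\|_2\le CL^{1+\varepsilon}$.*

*Proof.* The main point is that

$$\partial_z\Phi_L=-\sum_i\nabla_iv_L(z)\,\Pi_i\circ\tau_z+\epsilon'_z,\qquad\sum_zE(\epsilon'_z)^2\le C.\tag{16}$$

To prove this, write $v=v_L$ and $\psi=\sigma\nabla v$. Put $V=v+\sum_i\chi_i\nabla_iv$ and $S=\sum_is_i\nabla_iv$, where a face is identified with its lower left corner. The discrete product rule gives

$$a\nabla V=\sum_ij_i\nabla_iv+a\xi_1=\psi+\nabla^\perp S+\xi_2 .$$

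Here $\xi_1,\xi_2$ are bounded by nearby values of $C\sum_i(|\chi_i|+|s_i|)|\nabla^2v|$. By (14), $\|\xi_1\|_{[\omega]}+\|\xi_2\|_{[\omega]}\le K$.

Now apply $(1-Q)T$. It annihilates $\nabla^\perp S$, because $T\nabla^\perp S$ is divergence-free. It maps $a\nabla V$ to its restriction to $\mathcal C_\infty$, which is a gradient on the open graph. Since $j_i$ vanishes off $\mathcal C_\infty$, (12) shows that $J=(1-Q)T\psi$ satisfies

$$\Big\|J-\sum_ij_i\nabla_iv\Big\|_{[\omega/2]}\le K .$$

Insert this in Lemma 4, where $\sum q^2\le C$, and use $|\nabla h^{z-}|_z\le K\langle z\rangle^{\omega/4}$. Replacing $\nabla_iv$ on the edges at $z$ by $\nabla_iv(z)$ adds a square-summable error. This proves (16) on $\{\eta_z=1\}$. Neither $\partial_z\Phi_L$ nor $\Pi_i\circ\tau_z$ depends on $\eta_z$, so (16) holds in general.

Since $\partial_z$ lowers the order by one,

$$nE\big[\Phi_L^{(n)}\Phi_{L'}^{(n)}\big]=pf\sum_zE\big[(\partial_z\Phi_L)^{(n-1)}(\partial_z\Phi_{L'})^{(n-1)}\big].$$

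Equations (15) and (16) give the first part of (i), with error $O(\sqrt{\ln L})$. Projecting on the orders above $n_0$ gives the second part.

For (ii), a unit shift replaces $\nabla v_L(z)$ in (16) by its value at a neighbor of $z$. The difference is square-summable, and the triangle inequality handles general $y$. Next, $\|\Pi_i\circ\tau_z-(\Pi_i\circ\tau_z)^\Lambda\|_2\to0$ as $z\to\infty$, by approximating $\Pi_i$ with local functions. Summing against $\langle z\rangle^{-2}$ gives $o(\ln L)$, and the sites $z\in\Lambda$ contribute $O(1)$. The projections on each order contract $\mathcal N$ and commute with both operations.

For (iii), $\nabla_i\Phi_L-\nabla\chi(0,e_i)=-\sum_x\rho_L(x)\nabla\chi(x,x+e_i)$, and (13) applies. For (iv), take $U_i=\sigma\sum_xv_L(x)\nabla\chi(x,x+e_i)$, sum by parts and use (14). ∎

### E Upper bound

First, the infimum (3) may be restricted to $g=1-\zeta$, where $\zeta$ is bounded, local, cluster invariant, and supported on configurations in which the cluster of $0$ has bounded size.

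To see this, truncate $g$ to $[0,1]$ and put $\zeta=\eta_0(1-g)$. Let $I_k$ indicate that the cluster $\mathcal C(0)$ of the origin is finite with more than $k$ sites. Then

$$|\partial_z(\zeta I_k)|\le|\partial_z\zeta|\,I_k^{z+}+|\partial_zI_k|,\qquad \sum_zE(\partial_zI_k)^2\le CE\big[|\mathcal C(0)|\,I_k\big]\to0 .$$

By dominated convergence, $\mathcal T_n(\zeta I_k)\to0$. The remaining part of $\zeta$ is a finite sum of terms $\zeta\,1\{\mathcal C(0)=\mathcal C\}$. Replace each by its conditional expectation given the sites in $\mathcal C+B_\ell$. This preserves cluster invariance and converges in the norm $\mathcal T_n^{1/2}$ as $\ell\to\infty$.

Now choose such $g_n=1-\zeta_n$ for $n\le n_0$, and put $g_n=1$ for $n>n_0$. Let $y$ be the lexicographically first site of $\mathcal C(0)$ when this cluster is finite. Use the test function

$$\varphi=\Phi_L-\sum_{n\le n_0}\zeta_n\cdot\big(\Phi_L^{(n)}\circ\tau_y\big).$$

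The subtracted terms are cluster invariant, so $\mathcal A(\varphi)=\mathcal A(\Phi_L)$.

Let $\Lambda$ contain $0$ and all sites on which the finitely many nonzero functions $\zeta_n1\{y=x\}$ depend. Multiplication by a bounded local function is bounded in the norm $\mathcal N^{1/2}$ on functions of mean zero. So by Lemma 5(ii), $\varphi$ differs from $\sum_ng_n(\Phi_L^{(n)})^\Lambda$ by $o(\sqrt{\ln L})$ in that norm.

In this last sum the two factors depend on disjoint sets of sites. The second factors are orthogonal and have order $n$. Hence

$$\mathcal N_0\Big(\sum_ng_n(\Phi_L^{(n)})^\Lambda\Big)=\sum_n\mathcal T_n(g_n)\big\|(\Phi_L^{(n)})^\Lambda\big\|_2^2\le\sum_n\mathcal T_n(g_n)\big\|\Phi_L^{(n)}\big\|_2^2 .$$

Take $L=\mu^{-1/(2-\varepsilon)}$, so that $\mathcal A(\varphi)\le C\mu$. Equation (11) and Lemma 5(i) give

$$\limsup_{\mu\to0}\frac{p(D(\mu)-D(0))}{\mu\ln(1/\mu)}\le\frac4{2-\varepsilon}\Big(\sum_{n\le n_0}A_n\mathcal T_n(g_n)+p\sum_{n>n_0}nA_n\Big).$$

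Optimize over the $g_n$, then let $n_0\to\infty$ and $\varepsilon\to0$. The right side tends to $p\kappa$.

### F Lower bound

Take a sequence $\mu\to0$ realizing the lower limit in (4). Let $\varphi=\varphi_\mu$ be within $\mu$ of the infimum (11). By the upper bound,

$$\mathcal A(\varphi)\le C\mu\ln(1/\mu),\qquad\mathcal N_0(\varphi)\le C\ln(1/\mu).$$

We may assume that $\varphi$ vanishes when $\eta_0=0$ and has mean zero. The Poincaré inequality for product measures then gives $\|\varphi\|_2^2\le\mathcal N_0(\varphi)$.

Fix a small $\delta>0$ and put $L=\mu^{-1/2+\delta}$. For each $n$ with $A_n>0$, let $Z_n=\Phi_L^{(n)}/\|\Phi_L^{(n)}\|_2$. Hypercontractivity, $\|F^{(n)}\|_4\le C_n\|F^{(n)}\|_2$ [20, Chapter 10], bounds $Z_n$ in $L^4$. By Lemma 5(ii),

$$\|Z_n\circ\tau_y-Z_n\|_2\to0,\qquad\|Z_n-Z_n^\Lambda\|_2\to0.\tag{17}$$

Along a further subsequence, $\varphi Z_n/\sqrt{\ln L}$ converges weakly in $L^{4/3}$ to a function $G_n$, for every such $n$.

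*Step 1: $G_n$ is cluster invariant.* We have

$$a_i\nabla_i(\varphi Z_n)=a_i(\nabla_i\varphi)(Z_n\circ\tau_{e_i})+a_i\varphi\nabla_iZ_n .$$

Since $\|a_i\nabla_i\varphi\|_2\le C$, (17) shows that this is $o(\sqrt{\ln L})$ in $L^1$. Thus $a_i\nabla_iG_n=0$. The infinite cluster is unique, so $G_n\circ\tau_{\nu(0)}$ is shift invariant. By ergodicity, $G_n$ equals a constant $c_n$ on $\{0\in\mathcal C_\infty\}$.

*Step 2: $c_n=\sqrt{A_n}$.* Write $\tilde F=F\circ\tau_{\nu(0)}$. Decompose according to $\nu(0)=y$, and use (17) to replace $Z_n$ by $Z_n\circ\tau_y$. This gives

$$E[\tilde\varphi Z_n]/\sqrt{\ln L}\to c_n .$$

The sum over $y$ is dominated by $C\sum_yP(\nu(0)=y)^{1/4}<\infty$.

Next put $L'=1/\mu$ and $\Theta=\varphi-\Phi_{L'}$. Lemma 5(iii) gives $\|a_i\nabla_i\Theta\|_2\le C\sqrt{\mu\ln(1/\mu)}$. The increment $\nabla_i\tilde\Theta$ is a sum of such open-edge increments along $\wp_{(0,e_i)}$. Hölder's inequality therefore gives $\|\nabla_i\tilde\Theta\|_{4/3}\le C\sqrt{\mu\ln(1/\mu)}$. By Lemma 5(iv) with $\varepsilon<\delta$, and hypercontractivity,

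$$\big|E[\tilde\Theta\,\Phi_L^{(n)}]\big|\le\sum_i\|\nabla_i\tilde\Theta\|_{4/3}\|U_i^{(n)}\|_4\le C_n\sqrt{\mu\ln(1/\mu)}\,L^{1+\varepsilon}\to0 .$$

Finally, $\|\tilde\Phi_{L'}-\Phi_{L'}\|_{4/3}\le C$ by Lemma 5(ii). So Lemma 5(i) yields

$$E[\tilde\varphi Z_n]=E[\Phi_{L'}Z_n]+O(1)=\big(\sqrt{A_n}+o(1)\big)\sqrt{\ln L}.$$

Hence $c_n=\sqrt{A_n}$, and $G_n/\sqrt{A_n}$ is admissible in (3).

*Step 3: summing over the orders.* Fix a box $\Lambda\ni0$, and put

$$G_{n,L}=E[\varphi Z_n^\Lambda\mid\eta_\Lambda]/\sqrt{\ln L}.$$

These functions vanish when $\eta_0=0$. By (17) they converge to $E[G_n\mid\eta_\Lambda]$.

The $Z_n^\Lambda$ depend only on sites outside $\Lambda$. They are orthogonal, of order $n$, and of norm at most one. Apply Bessel's inequality in the outside variables, for each fixed $\eta_\Lambda$. Applied to $\partial_z\varphi$, it bounds the terms $z\in\Lambda$ of $\mathcal N_0(\varphi)$ from below by $\ln L\sum_n\mathcal N_0(G_{n,L})$. Applied to the components of $\varphi$ of each order, it bounds the terms $z\notin\Lambda$ from below by $\ln L\sum_nnE\,G_{n,L}^2$. Thus

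$$\mathcal N_0(\varphi)\ge\ln L\sum_n\mathcal T_n(G_{n,L}).$$

Let $\mu\to0$ and then $\Lambda\uparrow\mathbb Z^2$. Martingale convergence and Fatou's lemma give

$$\liminf\frac{\mathcal N_0(\varphi)}{\ln L}\ge\sum_n\mathcal T_n(G_n)\ge\sum_nA_n\Psi(n)=\frac{p\kappa}2 .$$

Since $\ln L=(\frac12-\delta)\ln(1/\mu)$, (11) shows that the lower limit in (4) is at least $(1-2\delta)\kappa$. Letting $\delta\to0$ completes the proof of the theorem. ∎

As a formal check, which is not part of the theorem, take the dilute values $\sigma=1$ and $\Psi(n)/n=1$, and the single-obstacle polarizability $\Pi=(\pi,0)$. Then (4) gives $\kappa\approx\pi f/2$. This is what the renewal rule [2] predicts from the low-density tail of [5].

## IV Conclusion

The diffusion of a test particle on a slowly fluctuating square lattice has been analyzed for every occupation $0<f<1-p_c$. The conclusions are as follows.

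- In the variables of [1], the approach to the static lattice is
$$\frac{D}{\Gamma_{\rm tr}}=\frac{\sigma}{(1-f)^2}+\frac{\kappa+o(1)}{1-f}\,\frac{\Gamma_L}{\Gamma_p}\ln\frac{\Gamma_p}{\Gamma_L}\qquad\text{as }\Gamma_L/\Gamma_p\to0 .$$
- The enhancement is singular. At each such occupation, $D$ has infinite slope at $\Gamma_L=0$.
- The coefficient $\kappa$ is given exactly by (4). It depends on the lifetime of fluctuations in the polarizability through the weights $b_n$, and on trapping through $\Psi$.
- The limit is taken at fixed $f$. The behavior of $\kappa$ near the percolation threshold is not determined here.
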